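\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\s}{\sigma}
\newcommand{\pn}[1]{{\mathbb P}^{#1}}
\newcommand{\Q}[1]{{\mathcal Q}^{#1}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}

\title[A short proof of finiteness on quadrics]{A short proof of finiteness
for codimension two subvarieties of quadrics not of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nonsingular codimension two subvarieties of a quadric $\Q{n}$, $n\geq 4$,
which are not of general type are known to fall into finitely many families.
We give a short numerical proof of this fact. It covers every $n\geq 4$ and
bounds the degree by $(12n^3)^3$.
\end{abstract}

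\maketitle

\section{Introduction}

Ellingsrud and Peskine \cite{EP} discovered that nonsingular surfaces in
$\pn{4}$ not of general type have bounded degree. Their theorem was carried
over to larger projective spaces in \cite{BOSS} and \cite{Sc}. The analogue
for codimension two subvarieties of the quadric $\Q{n}$ is due to Arrondo and
Sols \cite{AS} for $n=4$, to de Cataldo \cite{dC} for $n=5$ and $n\geq 7$, and
to Fania and Ottaviani \cite{FO} for $n=6$. Other ambient varieties are
treated in \cite{CD} and \cite{BCD}.

We give a new proof of the main theorem of \cite{dC}: for $n=4,5$ or
$n\geq 7$, the nonsingular $(n-2)$-folds in $\Q{n}$ not of general type belong
to finitely many components of the Hilbert scheme. This is contained in
Theorem \ref{main}, which includes $n=6$ and gives an explicit bound on the
degree. No result of the papers just quoted is assumed.

For $n\leq 6$ the earlier proofs have two parts. Double point formulas, genus
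bounds of Halphen type and a lifting theorem of Roth type place the subvariety
$X$ on a hypersurface $V$ of bounded degree. Then $\chi(\cO_X)$ is estimated
through a long study of the cohomology of the twists of $\cI_{X,V}$. (For
$3$-folds in $\pn{5}$, Ellia, Franco and Gruson \cite{EFG} replace the second
part by a boundedness theorem for these sheaves.) For $n\geq 7$ one uses a
theorem of Barth--Larsen type.

We keep the division into two parts, which comes from \cite{EP}, but we need
none of these tools. Let $m$, $d$, $L$ and $D$ be the dimension, the degree,
the hyperplane class and the first Chern class of the normal bundle of $X$.
The proof is a study of the ratios
$$
r_j=\frac{D^jL^{m-j}}{D^{j-1}L^{m-j+1}},\qquad r_1\geq\dots\geq r_m>0 .
$$
If $X$ is not of general type, then $r_m$ is bounded, by Siu's criterion for
bigness. This forces the sectional genus to be of order $d^2$, and
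Castelnuovo's bound then leaves $\cO_X(t)$ with so few sections that $X$ lies
on a hypersurface of bounded degree $\s$. On such a hypersurface the Hodge
index inequalities show that all the $r_j$, including $r_m$, are close to
$d/2\s$. Hence $d$ is bounded.

Several ingredients are borrowed. Positivity of the normal bundle and Hodge
index inequalities on $X$ are already used in \cite{BOSS}, \cite{dC} and
\cite{FO}, and the former also in \cite{Sc}. For $r_1$, the estimate
(\ref{squeeze}) below is the quadric version of the basic inequality of
\cite{EP}; it appears in \cite{dC} as $0\leq\mu_\s\leq\s^2d$. We prove its lower
half by the method of \cite[Lemma 1.1]{EFG}. That log-concavity on a blow-up
constrains Segre classes is also known; see for instance \cite{Al}. What we
believe to be new is the use of $r_m$ in place of $\chi(\cO_X)$, its estimate
in Theorem \ref{ratio}, and the count of sections in Proposition \ref{hyp}.

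\smallskip
Section \ref{prelim} states the four standard results we rely on and derives
two lemmas. Section \ref{fixed} treats subvarieties of a hypersurface of given
degree. Section \ref{finite} produces the hypersurface and concludes.

\smallskip\noindent
{\bf Notation and conventions.}
The ground field is algebraically closed of characteristic zero; results quoted
over $\mathbb C$ apply by the Lefschetz principle. Varieties are integral and
projective, and $\Q{n}\subseteq\pn{n+1}$ is a nonsingular quadric. The letter
$L$ denotes the hyperplane class and all its pull-backs. Projective bundles
parametrize rank one quotients. An empty product of divisors is $1$.

\section{Preliminary material}
\label{prelim}

\begin{pr}
\label{hodge}
{\rm (Generalized Hodge index inequality; cf.\ \cite{La}, Theorem 1.6.1 and
Variant 1.6.2.)}
Let $Y$ be a variety of dimension $k$, possibly singular, and let
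$2\leq p\leq k$. If $A$ and $B$ are nef Cartier divisors and $\Omega$ is a
product of $k-p$ nef Cartier divisors, then
$$
(A^p\,\Omega)\,(B^p\,\Omega)^{p-1}\leq (A\,B^{p-1}\,\Omega)^p .
$$
\end{pr}

\begin{pr}
\label{siu}
{\rm (Siu; cf.\ \cite{La}, Theorem 2.2.15.)}
If $A$ and $B$ are nef Cartier divisors on a variety of dimension $k$ and
$A^k>kA^{k-1}B$, then $A-B$ is big.
\end{pr}

\begin{pr}
\label{cast}
{\rm (Castelnuovo; cf.\ \cite{ACGH}, Chapter III, \S2.)}
If $A$ is a very ample line bundle of degree $e$ on a nonsingular curve of
genus $g$, then
$$
2g\,(h^0(A)-2)\leq e^2 .
$$
\end{pr}

\noindent
This is a weak form of the usual bound. Indeed, if $h:=h^0(A)-2$ is positive
and $e-1=qh+\epsilon$ with $0\leq\epsilon<h$, that bound is
$g\leq\binom{q}{2}h+q\epsilon$, and it gives $2gh\leq(qh+\epsilon)^2$.

\begin{pr}
\label{mum}
{\rm (Mumford \cite{Mu}; cf.\ \cite{La}, Example 1.8.38.)}
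If $X\subseteq\pn{r}$ is a nonsingular variety of degree $d$, then
$\cI_{X,\pn{r}}(d)$ is generated by global sections.
\end{pr}

We also recall from \cite[Chapter 3]{Fu} that if $G$ is a vector bundle of rank
two, $\pi$ is the projection of ${\mathbb P}(G)$ and $\xi$ is the tautological
class, then
\begin{equation}
\label{push}
\pi_*\xi=1,\qquad \pi_*\xi^2=c_1(G),\qquad \pi_*\xi^3=c_1(G)^2-c_2(G).
\end{equation}

\subsection{A consequence of the Hodge index inequality}

The next lemma turns near equality in the Hodge index theorem into a lower
bound for a cube.

\begin{lm}
\label{cube}
Let $H$ and $F$ be Cartier divisors on a variety $Y$ of dimension $k\geq 3$,
and let $t$ be a positive integer such that $H$ and $tH-F$ are nef. Let
$\Omega$ be a product of $k-3$ nef Cartier divisors with $H^3\Omega>0$, and put
$b_j=(F^jH^{3-j}\Omega)/(H^3\Omega)$. Then
$$
b_2\leq b_1^2\qquad\text{and}\qquad b_3\geq b_1^3-3t\,(b_1^2-b_2).
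$$
\end{lm}

\begin{proof}
Apply Proposition \ref{hodge} to $A=tH-F$ and $B=H$, first with $p=2$ and the
product $H\Omega$, then with $p=3$ and the product $\Omega$. We obtain
$$
t^2-2tb_1+b_2\leq(t-b_1)^2,\qquad t^3-3t^2b_1+3tb_2-b_3\leq(t-b_1)^3 .
$$
Now expand the right hand sides.
\end{proof}

\subsection{The ratios attached to the normal bundle}

From now on $n\geq 4$, and $X\subseteq\Q{n}$ is a nonsingular subvariety of
dimension $m=n-2$ and degree $d$, with normal bundle $N$. We set
$$
D=c_1(N)=K_X+nL,\qquad a_j=D^jL^{m-j}\quad(0\leq j\leq m).
$$
Since $\Q{n}$ is homogeneous, its tangent bundle is generated by global
sections, and hence so is $N$. By Proposition \ref{mum} the same holds for
$\cI_{X,\Q{n}}(d)$ and for its quotient $N^*(d)$. Taking determinants, we see
that $D$ and $2dL-D$ are nef.

The self-intersection formula $c_2(N)=[X]_{|X}$ gives
\begin{equation}
\label{c2}
c_2(N)\,D^jL^{m-2-j}\geq\frac d2\,a_j\qquad(0\leq j\leq m-2).
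\end{equation}
Indeed, for $n\geq 5$ we have $[X]=\frac d2L^2$, and (\ref{c2}) is an equality.
For $n=4$ we have $[X]=\alpha P+\beta P'$, where the classes $P$ and $P'$ of
the two families of planes satisfy $P^2=P'^2=1$ and $PP'=0$. Then
$d=\alpha+\beta$ and $c_2(N)=\alpha^2+\beta^2\geq d^2/2$.

\begin{lm}
\label{ratios}
All the $a_j$ are positive, and the ratios $r_j=a_j/a_{j-1}$ satisfy:
\begin{enumerate}
\item[(i)] $r_1\geq r_2\geq\dots\geq r_m$;
\item[(ii)] $r_{m-1}r_m\geq d/2$;
\item[(iii)] if $X$ is not of general type, then $r_m\leq n^2$.
\end{enumerate}
\end{lm}

\begin{proof}
The tautological class $\xi$ of ${\mathbb P}(N)$ is nef. By (\ref{push}) and
(\ref{c2}),
$$
0\leq\xi^3\cdot\pi^*(D^jL^{m-2-j})\leq a_{j+2}-\frac d2\,a_j
\qquad(0\leq j\leq m-2).
$$
Proposition \ref{hodge} with $p=2$ gives $a_{j-1}a_{j+1}\leq a_j^2$ for
$1\leq j\leq m-1$. The $a_j$ are nonnegative and $a_0=d$, so these inequalities
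show in turn that $a_2$, $a_1$ and all the other $a_j$ are positive. They also
give (i) and (ii). Finally, if $K_X=D-nL$ is not big, Proposition \ref{siu}
gives $r_m\leq mn\leq n^2$.
\end{proof}

\section{Subvarieties of a hypersurface of given degree}
\label{fixed}

A complete intersection of type $(\s,\lambda)$ in $\Q{n}$ has degree
$2\s\lambda$, and all its ratios $r_j$ equal $\lambda+\s$. We show that every
$X$ lying on a hypersurface of degree $\s$ behaves in the same way, up to an
error depending only on $\s$.

\begin{tm}
\label{ratio}
If $X$ is contained in an integral hypersurface $V\in|\cO_{\Q{n}}(\s)|$, then
$$
r_m\geq\frac{d}{2\s}-13\s^2 .
$$
\end{tm}

\begin{proof}
Put $\lambda=d/2\s$. Since $r_m>0$, we may assume that $d>2\s^2$.

\smallskip\noindent
{\em Step 1: $V$ is nonsingular at the general point of $X$.}
In $\pn{n+1}$ the variety $V$ is defined by two forms, of degrees $2$ and $\s$.
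The $2\times2$ minors of their Jacobian matrix have degree $\s$ and cut out the
singular locus of $V$. As $V$ is integral, one of them does not vanish
identically on $V$. It cuts out on $V$ a scheme of pure dimension $m$ and
degree $2\s^2<d$, which cannot contain $X$.

\smallskip\noindent
{\em Step 2: $r_{m-1}\geq\lambda$.}
By Step 1, the equation of $V$ induces a nonzero section of
$N^*(\s)\simeq N\otimes\cO_X(\s L-D)$. Thus the class $\xi+\pi^*(\s L-D)$ is
effective on ${\mathbb P}(N)$. Since $\xi$ and $D$ are nef, (\ref{push}) and
(\ref{c2}) give
$$
0\leq\bigl(\xi+\pi^*(\s L-D)\bigr)\,\xi^2\,\pi^*D^{m-2}
=\bigl(\s LD-c_2(N)\bigr)D^{m-2}\leq\s a_{m-1}-\frac d2\,a_{m-2}.
$$

\smallskip\noindent
{\em Step 3: $r_1\leq\lambda+\s$.}
Blow up $\Q{n}$ along $X$ and let $E$ be the exceptional divisor. Then $dL-E$
is nef, because $\cI_{X,\Q{n}}(d)$ is generated by global sections. We have
$E={\mathbb P}(N^*)$, with tautological class $-E_{|E}$. Hence, by
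(\ref{push}), the numbers $E^jL^{n-j}$ for $j=0,\dots,4$ are
$$
2,\qquad 0,\qquad -d,\qquad -a_1,\qquad -a_2+c_2(N)L^{m-2}.
$$
By Step 1, the strict transform $\tilde V$ of $V$ has class $\s L-E$. On
$\tilde V$ we therefore have
\begin{gather*}
L^{m+1}=2\s,\qquad EL^m=d,\qquad E^2L^{m-1}=a_1-\s d,\\
E^3L^{m-2}=a_2-\s a_1-c_2(N)L^{m-2}\leq a_2 .
\end{gather*}
We apply Lemma \ref{cube} with $Y=\tilde V$, $H=L$, $F=E$, $t=d$ and
$\Omega=L^{m-2}$. Since $a_1=dr_1$ and $a_2=dr_1r_2$, we have
\begin{equation}
\label{bs}
b_1=\lambda,\qquad b_2=\lambda(r_1-\s),\qquad b_3\leq\lambda r_1r_2 .
\end{equation}
The inequality $b_2\leq b_1^2$ says that $r_1\leq\lambda+\s$. Together with
Step 2 and Lemma \ref{ratios}(i), this yields
\begin{equation}
\label{squeeze}
\lambda\leq r_j\leq\lambda+\s\qquad(1\leq j\leq m-1).
\end{equation}

\smallskip\noindent
{\em Step 4: the last ratio.}
Suppose that $m=2$. We substitute (\ref{bs}) in the second inequality of Lemma
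\ref{cube}, divide by $\lambda$ and use (\ref{squeeze}):
$$
r_1r_2\geq\lambda^2-3d\,(\lambda+\s-r_1)\geq\lambda^2-3d\s .
$$
Suppose that $m\geq 3$. We apply Lemma \ref{cube} with $Y=X$, $H=L$, $F=D$,
$t=2d$ and $\Omega=D^{m-3}$. This time $b_1=r_{m-2}$, $b_2=r_{m-2}r_{m-1}$ and
$b_3=r_{m-2}r_{m-1}r_m$. We divide by $r_{m-2}$ and use (\ref{squeeze}):
$$
r_{m-1}r_m\geq r_{m-2}^2-6d\,(r_{m-2}-r_{m-1})\geq\lambda^2-6d\s .
$$
As $d=2\s\lambda$, in both cases we find
$$
(\lambda+\s)\,r_m\geq r_{m-1}r_m\geq\lambda^2-12\s^2\lambda
\geq(\lambda+\s)(\lambda-13\s^2),
$$
and the theorem follows.
\end{proof}

\begin{cor}
\label{onhyp}
If $X$ is as in Theorem \ref{ratio} and $r_m\leq n^2$, then
$d\leq26\s^3+2n^2\s$. \qed
\end{cor}

\section{Finiteness for subvarieties not of general type in $\Q{n}$}
\label{finite}

\begin{pr}
\label{hyp}
If $r_m\leq n^2$ and $d\geq12n^2$, then $X$ is contained in an integral
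hypersurface $V\in|\cO_{\Q{n}}(\s)|$ with $\s\leq4n^3$.
\end{pr}

\begin{proof}
Let $X=X^m\supset X^{m-1}\supset\dots\supset X^1=C$ be successive general
hyperplane sections. They are nonsingular varieties, by Bertini's theorem. Let
$g$ be the genus of $C$. By Lemma \ref{ratios} we have
$r_1\geq r_{m-1}\geq d/(2n^2)$. By adjunction $K_C=(D-3L)_{|C}$, so that
$$
2g-2=d\,(r_1-3)\geq\frac{d^2}{4n^2}.
$$
Proposition \ref{cast}, applied to $\cO_C(t)$, now gives
$$
h^0(\cO_C(t))\leq4n^2t^2+2\leq8n^2\binom{t+2}{2}
$$
for $t\geq1$, and this is clear for $t=0$. For $2\leq i\leq m$, the sequences
$$
0\to\cO_{X^i}(j-1)\to\cO_{X^i}(j)\to\cO_{X^{i-1}}(j)\to0
$$
show that $h^0(\cO_{X^i}(t))\leq\sum_{j=0}^th^0(\cO_{X^{i-1}}(j))$. By induction
on $i$ we get $h^0(\cO_{X^i}(t))\leq8n^2\binom{t+i+1}{i+1}$ for all $t\geq 0$.
In particular
$$
h^0(\cO_X(t))\leq8n^2\binom{t+n-1}{n-1}.
$$
On the other hand,
$$
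h^0(\cO_{\Q{n}}(t))=\binom{t+n}{n}+\binom{t+n-1}{n}
=\frac{2t+n}{n}\binom{t+n-1}{n-1}.
$$
For $t=4n^3$ the second number exceeds the first, so $X$ lies on a member of
$|\cO_{\Q{n}}(4n^3)|$. Let $V$ be an irreducible component of this divisor which
contains $X$, with its reduced structure. Since the Picard group of $\Q{n}$ is
generated by $L$, we have $V\in|\cO_{\Q{n}}(\s)|$ with $1\leq\s\leq4n^3$.
\end{proof}

\begin{tm}
\label{main}
Let $n\geq4$. Every nonsingular codimension two subvariety of $\Q{n}$ which is
not of general type has degree at most $(12n^3)^3$. Consequently, these
subvarieties belong to only finitely many components of the Hilbert scheme of
$\Q{n}$.
\end{tm}

\begin{proof}
Let $X$ be such a subvariety. We may assume that $d\geq12n^2$, and we have
$r_m\leq n^2$ by Lemma \ref{ratios}(iii). Put $s=4n^3$. Proposition \ref{hyp}
and Corollary \ref{onhyp} give
$$
d\leq26s^3+2n^2s\leq27s^3=(12n^3)^3 .
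$$

By Proposition \ref{mum}, a nonsingular subvariety of degree $d$ is the base
scheme of a linear system of hypersurfaces of degree $d$. For fixed $d$, these
base schemes are the fibers of a projective family over a finite union of
Grassmannians. By generic flatness they have only finitely many Hilbert
polynomials. For each polynomial the Hilbert scheme of $\Q{n}$ is projective,
and so has finitely many components.
\end{proof}

\begin{rmk}
The proof uses the hypothesis on $K_X$ only through the inequality
$r_m\leq n^2$. For this reason it also gives the boundedness theorems of
\cite{EP} and \cite{BOSS}. Let $Z\subseteq\pn{n}$, $n\geq4$, be nonsingular, of
codimension two and not of general type. Let $f\colon\Q{n}\to\pn{n}$ be the
double cover branched along a general quadric. Then $X=f^{-1}(Z)$ is a
nonsingular variety with normal bundle $f^*N_Z$, so its ratios $r_j$ can be
computed on $Z$. Proposition \ref{siu}, applied to $K_Z=c_1(N_Z)-(n+1)L$, gives
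$r_m\leq(n-2)(n+1)\leq n^2$. Hence $2\deg Z=\deg X\leq(12n^3)^3$.
\end{rmk}

\begin{thebibliography}{ACGH}

\bibitem[Al]{Al} P. Aluffi, {\em Tensored Segre classes}, arXiv:1605.09393.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris,
{\em Geometry of Algebraic Curves I}, Springer, 1985.

\bibitem[AS]{AS} E. Arrondo, I. Sols, {\em On congruences of lines in the
projective space}, M\'em. Soc. Math. France (N.S.) {\bf 50} (1992).

\bibitem[BCD]{BCD} V. Beorchia, C. Ciliberto, V. Di Gennaro, {\em Canonical map
of low codimensional subvarieties}, arXiv:math/0403205.

\bibitem[BOSS]{BOSS} R. Braun, G. Ottaviani, M. Schneider, F.-O. Schreyer,
{\em Boundedness for nongeneral-type $3$-folds in $\pn{5}$}, in: Complex
Analysis and Geometry, Plenum, 1993, 311--338.

\bibitem[CD]{CD} C. Ciliberto, V. Di Gennaro, {\em Boundedness for codimension
two subvarieties}, Internat. J. Math. {\bf 13} (2002), 479--495.

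\bibitem[dC]{dC} M. A. A. de Cataldo, {\em A finiteness theorem for
low-codimensional nonsingular subvarieties of quadrics}, Trans. Amer. Math.
Soc. {\bf 349} (1997), 2359--2370.

\bibitem[EFG]{EFG} Ph. Ellia, D. Franco, L. Gruson, {\em Smooth divisors of
projective hypersurfaces}, Comment. Math. Helv. {\bf 83} (2008), 371--385.

\bibitem[EP]{EP} G. Ellingsrud, Ch. Peskine, {\em Sur les surfaces lisses de
$\pn{4}$}, Invent. Math. {\bf 95} (1989), 1--11.

\bibitem[FO]{FO} M. L. Fania, G. Ottaviani, {\em Boundedness for codimension two
submanifolds of quadrics}, Collect. Math. {\bf 49} (1998), 293--315.

\bibitem[Fu]{Fu} W. Fulton, {\em Intersection Theory}, Springer, 1984.

\bibitem[La]{La} R. Lazarsfeld, {\em Positivity in Algebraic Geometry I},
Springer, 2004.

\bibitem[Mu]{Mu} D. Mumford, {\em Varieties defined by quadratic equations}, in:
Questions on Algebraic Varieties (C.I.M.E., Varenna, 1969), Cremonese, 1970,
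29--100.

\bibitem[Sc]{Sc} M. Schneider, {\em Boundedness of low-codimensional
submanifolds of projective space}, Internat. J. Math. {\bf 3} (1992), 397--399.

\end{thebibliography}

\end{document}
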